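\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\dx}{\partial_x}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Asymptotic stability of small solitary waves for the 1D Schrödinger system of second-harmonic generation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

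\begin{document}
\maketitle

\begin{abstract}
We study the system $i\partial_tu+\dx^2u+\bar uv=0$, $i\sigma\partial_tv+\dx^2v-v+\frac12u^2=0$ on the line. For every $\sigma>0$, we prove that its solitary waves of small frequency are asymptotically stable under general perturbations in $H^1$, with no spectral assumption. The result extends to the system with cubic terms, under explicit conditions on their coefficients. One explicit constant then decides whether there is an internal mode, and the same constant shows that the Fermi golden rule holds.
\end{abstract}

\section{Introduction}

This paper deals with the system
\begin{equation}\label{SHG}
\begin{cases}
i\partial_tu+\dx^2u+\bar uv+(g_1|u|^2+g_2|v|^2)u=0,\\
i\sigma\partial_tv+\dx^2v-v+\frac12u^2+(g_2|u|^2+g_3|v|^2)v=0,
\end{cases}\qquad(t,x)\in\R\times\R,
\end{equation}
where $\sigma>0$ and $g_1,g_2,g_3\in\R$. Our main example is the \emph{quadratic system}, $g_1=g_2=g_3=0$, which is the basic model for a light beam coupled to its second harmonic. The cubic terms account for the Kerr effect. See the review \cite{BDST} for the physics.

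Put $\psi=(u,v)$, $\Sigma=\diag(1,\sigma)$, $N=\diag(1,2)$, $\Pi=\diag(0,1)$ and
\[F(\psi)=\tfrac12\re(\bar u^2v)+\tfrac14\big(g_1|u|^4+2g_2|u|^2|v|^2+g_3|v|^4\big).\]
Then \eqref{SHG} reads $i\Sigma\partial_t\psi=-\dx^2\psi+\Pi\psi-\nabla F(\psi)$, the gradient being taken in $\C^2=\R^4$. Since $F$ has degree at most four, solutions in $H^1(\R)$ are global. They conserve the mass, the momentum and the energy:
\[M(\psi)=\tfrac12\langle\Sigma N\psi,\psi\rangle,\qquad P(\psi)=\tfrac12\langle-i\Sigma\dx\psi,\psi\rangle,\qquad\int_\R\big(\tfrac12|\dx\psi|^2+\tfrac12|v|^2-F(\psi)\big),\]
where $\langle f,h\rangle=\re\int f\cdot\bar h$. The system is invariant under translations and under $\psi\mapsto e^{i\gamma N}\psi$. It is Galilean invariant only when $\sigma=2$.

A solitary wave with parameters $p=(\omega,c)$ is a solution $e^{i\omega tN}\phi_p(x-ct)$, where
\begin{equation}\label{prof}
-\phi_p''+\Pi\phi_p+\omega\Sigma N\phi_p+ic\Sigma\phi_p'=\nabla F(\phi_p).
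\end{equation}
For small and wide solutions we have $v\simeq u^2/2$, and $u$ almost solves a cubic Schrödinger equation. This is known in optics as the cascading limit. Our first hypothesis says that the cubic equation is focusing:
\[(H_1):\qquad1+2g_1>0.\qquad\text{We set }a=\frac2{1+2g_1}\text{ and }Q=\sech x.\]
The following statement is of a standard kind. It is proved in section 2.

\begin{proposition}\label{P1}
Assume $(H_1)$. For $\omega>0$ small and $c=0$, equation \eqref{prof} has a real even solution
\[\phi_\omega(x)=\big(\sqrt{2a\omega}\,U(\sqrt\omega x),\ a\omega V(\sqrt\omega x)\big),\qquad(U,V)\to(Q,Q^2)\text{ as }\omega\to0.\]
For $\omega_0$ small, $\phi_{\omega_0}$ belongs to a smooth family $\phi_p$ of exponentially decaying solutions, defined for $p$ near $p_0=(\omega_0,0)$. It is orbitally stable in $H^1$, modulo translations and the rotations $e^{i\gamma N}$.
\end{proposition}

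Solitary waves of quadratic systems go back to \cite{KS}. For existence, uniqueness and orbital stability results, see \cite{CW}, \cite{HOT}, \cite{NP} and \cite{Y}. To our knowledge, asymptotic stability has not been proved for any solitary wave of \eqref{SHG}. It cannot be read off the cascading limit, since two-solitons rule it out in $H^1$ for the cubic equation. For scalar equations near the cubic one, it was obtained by Martel \cite{M1}, \cite{M2}, Rialland \cite{R1}, \cite{R2}, and Cuccagna and Maeda \cite{CM1}; see also \cite{CM2}. For systems, there are results under spectral hypotheses \cite{CC} and in the integrable case \cite{HLS}. Closest to our setting, Martel and Rialland \cite{MR} excluded internal modes for small solitary waves of the Zakharov system.

Linearizing around $\phi_p$ gives $i\Sigma\partial_tw=L_pw$, with the $\R$-linear operator
\[L_p=-\dx^2+\Pi+\omega\Sigma N+ic\Sigma\dx-F''(\phi_p).\]
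Let $\cH_p$ be the $\C$-linear operator defined by $\cH_p(w,\bar w)=(L_pw,\overline{L_pw})$, and let $J=\diag(1,\sigma,-1,-\sigma)$. We drop the index $p$ when $c=0$. We call \emph{mode} a non-zero solution $X:\R\to\C^4$ of
\begin{equation}\label{mode}
\cH X=\omega\lambda JX,\qquad\lambda\in\R,\qquad X'\in L^2(\R).
\end{equation}
This covers isolated eigenvalues, embedded eigenvalues, and resonances at the four thresholds $\lambda=\pm1$ and $\lambda=\pm(2+\frac1{\sigma\omega})$. A mode with $0<|\lambda|<1$ is an \emph{internal mode}. Our second hypothesis is
\[(H_2):\qquad g_2<\sigma\qquad\text{and}\qquad K:=ag_2-1-\sigma\neq0.\]

\begin{theorem}\label{T1}
Assume $(H_1)$ and $(H_2)$, and let $\omega>0$ be small enough. The modes with $\lambda=0$ are spanned by $(\phi_\omega',\phi_\omega')$ and $(N\phi_\omega,-N\phi_\omega)$.
\begin{itemize}
\item If $K<0$, there is no other mode.
\item If $K>0$, the other modes occur exactly at $\lambda=\pm(1-\kappa^2)$, where $\kappa=\frac23aK\omega+o(\omega)$. For each sign, the mode is unique up to a constant factor.
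\end{itemize}
\end{theorem}

\begin{remark}
The quadratic system satisfies $(H_1)$ and $(H_2)$ for every $\sigma>0$, with $K=-1-\sigma$. Its small solitary waves therefore have no internal mode. This agrees with Pelinovsky, Sipe and Yang \cite{PSY}, who found by asymptotic and numerical arguments that the persistent oscillations observed in \cite{E} require a minimal amplitude. An example with $K>0$ is $\sigma=2$, $g_1=-\frac14$, $g_2=1$.
\end{remark}

When $K>0$, the internal mode has to be damped by the nonlinearity. The required non-degeneracy is the Fermi golden rule of \cite{Si} and \cite{SW}. We prove that it always holds, so our main result needs no further hypothesis.

\begin{theorem}\label{T2}
Assume $(H_1)$ and $(H_2)$, and let $\omega_0>0$ be small enough. For every $\epsilon>0$ there is $\delta>0$ such that the following holds for every solution of \eqref{SHG} with $\|\psi(0)-\phi_{\omega_0}\|_{H^1}<\delta$. There are $p_+=(\omega_+,c_+)$ with $|p_+-p_0|\le\epsilon$, and $C^1$ functions $\gamma$ and $y$, such that $\dot\gamma\to\omega_+$, $\dot y\to c_+$ and
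\[e^{-i\gamma(t)N}\psi(t,\cdot+y(t))\longrightarrow\phi_{p_+}\quad\text{uniformly on compact sets, as }t\to+\infty.\]
In particular, this holds for the quadratic system with any $\sigma>0$.
\end{theorem}

\begin{remark}
No parity is imposed on the data. If $\sigma=2$, Galilean invariance extends the result to all velocities. By scaling, the theorem applies to the quadratic system with $-v$ replaced by $-\Delta v$, where $\Delta>0$ is the phase mismatch, provided that $\omega_0/\Delta$ is small. We do not treat large frequencies, nor the cases $K=0$ and $g_2\ge\sigma$.
\end{remark}

\begin{remark}
We use the following known techniques. As in \cite{M2} and \cite{R2}, the sign of one integral decides what becomes of the resonance of the cubic equation, and the Fermi golden rule is checked at first order in the distance to the integrable case; see also \cite{PKA}. The virial estimate at large scale and the functional for the internal mode come from \cite{KMM1}, \cite{KMM2} and \cite{M2}. Closing the virial estimate by Kato smoothing, and deducing the convergence of $\omega$ from the mass of the remainder, are ideas of \cite{CM1}.

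Three points need new arguments. The second harmonic has its own threshold, embedded in the continuous spectrum, where the coupling is not perturbative (Lemma \ref{high}). Without Galilean invariance, the virial functional needs a correction (section 4). Finally, we compute the Fermi golden rule from an exact complex solution of the cubic equation, without expanding the internal mode (section 5).
\end{remark}

Section 2 proves Proposition \ref{P1} and Theorem \ref{T1}. Section 3 decomposes the solution, and section 4 contains the virial estimate. The Fermi golden rule is proved in section 5 and used in section 6. Section 7 controls the radiation near the soliton, and section 8 completes the proof of Theorem \ref{T2}.

Hypotheses $(H_1)$ and $(H_2)$ are assumed throughout. We write $\|\cdot\|$ for the $L^2$ norm, $s=Q^2$ and $T=\tanh x$. The space $H^k_\beta$ has the norm $\|Q^{-\beta}f\|_{H^k}$.

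\section{The spectral problem}

\subsection{Rescaling and the cubic equation}

Replace $\psi$ by $(\sqrt{2a\omega}\,e^{i\omega t}u,\ a\omega e^{2i\omega t}v)$, where the new unknowns $u,v$ are evaluated at $(\omega t,\sqrt\omega x)$. Regard their conjugates as independent unknowns $\tu,\tv$, and look for power series in $z=e^{-i\lambda t}$:
\[u=U+zu_1+z^2u_2+\cdots,\qquad\tu=U+z\tu_1+z^2\tu_2+\cdots,\]
and likewise for $v,\tv$, with constant term $V$. With $D=z\partial_z$, and since $2ag_1=2-a$, the system becomes
\begin{align}
-u''+(1-\lambda D)u-2u^2\tu&=a\tu(v-u^2)+\omega a^2g_2uv\tv,\label{Su}\\
v-u^2&=\omega\big(v''-\sigma(2-\lambda D)v+2ag_2u\tu v+\omega a^2g_3v^2\tv\big).\label{Sv}
\end{align}
We always include the two mirror equations, in which letters with and without tilde are exchanged and $D$ becomes $-D$. Order $z^0$ is \eqref{prof} with $c=0$, and order $z^1$ is the equation in \eqref{mode}. By \eqref{Sv}, the right side of \eqref{Su} equals $\omega aR$, where
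\begin{equation}\label{R}
R=\tu\big(v''-\sigma(2-\lambda D)v+2ag_2u\tu v+\omega a^2g_3v^2\tv\big)+ag_2uv\tv.
\end{equation}
Its mirror is denoted by $\tilde R$.

For $\omega=0$ and $\lambda=1$, substitution shows that the system has the exact solution $v=u_*^2$, $\tv=\tu_*^2$,
\begin{equation}\label{star}
u_*=\frac{Q+z}{1+zQ}=Q+z(1-s)-z^2Q(1-s)+\cdots,\qquad\tu_*=\frac Q{1+zQ}=Q-zs+z^2Qs+\cdots.
\end{equation}
On this solution, $R$ takes the value $R^*=R^{\rm I}+\sigma R^{\rm II}+3ag_2R^{\rm III}$, with
\[R^{\rm I}=\tu_*(u_*^2)'',\qquad R^{\rm II}=-\tu_*(2-D)(u_*^2),\qquad R^{\rm III}=u_*^3\tu_*^2.\]
From $(Q^n)''=n^2Q^n-n(n+1)Q^{n+2}$ we get the first Taylor coefficients in $z$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&{\rm I}&{\rm II}&{\rm III}\\\hline
R_0=\tilde R_0&Q(4s-6s^2)&-2Qs&Qs^2\\
R_1&2s-26s^2+30s^3&-2s+4s^2&3s^2-5s^3\\
\tilde R_1&4s-28s^2+30s^3&-2s+8s^2&2s^2-5s^3\\
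R_2&Q(-18s+98s^2-90s^3)&Q(2s-4s^2)&Q(3s-15s^2+15s^3)\\
\tilde R_2&Q(-22s+100s^2-90s^3)&Q(8s-20s^2)&Q(s-10s^2+15s^3)
\end{array}
\end{equation}

We shall often use the following facts on a scalar equation.

\begin{lemma}\label{ode}
Let $d\in\R$, $h\in H^0_{5/8}$ and $-f''+df=h$, with $f'\in L^2$. Then $f$ is bounded, $f'$ and $df$ decay exponentially, and
\begin{equation}\label{poho}
\|f'\|^2=\langle h,xf'+\tfrac12f\rangle.
\end{equation}
If $d=\kappa^2\le\frac1{64}$, with $\kappa\ge0$ when $d\ge0$, then
\begin{equation}\label{volt}
f(x)=C_fe^{-\kappa x}-\int_x^\infty\frac{\sinh\kappa(x'-x)}\kappa h(x')\,dx'\quad(x\ge0),\qquad\text{with }C_f=0\text{ if }d<0.
\end{equation}
\end{lemma}

\begin{proof}
On each half-line there is an exponentially decaying particular solution. The condition $f'\in L^2$ excludes growing and oscillating solutions of the homogeneous equation. This gives the decay and \eqref{volt}. Multiplying the equation by $x\bar f'+\frac12\bar f$ gives \eqref{poho}.
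\end{proof}

The integral in \eqref{volt} maps $H^0_{5/8}$ to $H^2_{1/2}(0,\infty)$, continuously in $d$. For $d\ge\frac12$, the operator $(d-\dx^2)^{-1}$ has the same property on $\R$.

The linearization of the cubic equation is
\[\cH_0(\mu)(f,\tilde f)=\big(-f''+(1-\mu-4s)f-2s\tilde f,\ -\tilde f''+(1+\mu-4s)\tilde f-2sf\big).\]
Set $f_\pm=f\pm\tilde f$, $L_+=-\dx^2+1-6s$ and $L_-=-\dx^2+1-2s$. Then $\cH_0(\mu)(f,\tilde f)=0$ means $L_\pm f_\pm=\mu f_\mp$. It is classical that $L_+$ has one negative eigenvalue and kernel spanned by $Q'$, and that $L_-\ge0$ has kernel spanned by $Q$. Since $L_+(Q+xQ')=-2Q$,
\begin{equation}\label{VK}
\langle L_+^{-1}Q,Q\rangle<0<\langle L_-^{-1}Q',Q'\rangle.
\end{equation}

\begin{lemma}\label{cubic}
Let $\mu\ge0$, and let $(f,\tilde f)\neq0$ solve $\cH_0(\mu)(f,\tilde f)=0$. If $(f,\tilde f)'\in L^2$, then either $\mu=0$, $f_+\in\C Q'$ and $f_-\in\C Q$, or $\mu=1$ and $(f,\tilde f)\in\C(1-s,-s)$. The last conclusion also holds for even solutions of polynomial growth with $\mu=1$.
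\end{lemma}

\begin{proof}
For $\mu\neq1$ the solution decays, by Lemma \ref{ode}. This settles the case $\mu=0$. For $\mu>0$ we use the factorization of \cite[\S3.4]{CGNT}, see also \cite{M1}:
\[S^2L_+L_-=(1-\dx^2)^2S^2,\qquad S=Q\dx Q^{-1},\qquad S^2=\dx^2+2T\dx+1.\]
It shows that $h=S^2f_-$ satisfies $(1+\mu-\dx^2)(1-\mu-\dx^2)h=0$. As $h$ has polynomial growth, $h''=(1-\mu)h$. If $\mu\ne1$, then $h$ decays, so $h=0$. If $\mu=1$, then $h$ is affine, and bounded or even, so it is constant. In both cases $f_-=h+c_1Q+c_2xQ$. Now $L_+L_-$ annihilates $Q$ and $xQ$, and $L_+L_-1=1$. Hence $c_1=c_2=0$, and $f_+=\mu^{-1}L_-h$.
\end{proof}

\subsection{The solitary waves}

For bounded $\tau$ and $|\beta|\le1$, the convolution operators $\mathcal K_\tau=(1+\omega\tau-\omega\dx^2)^{-1}$ are uniformly bounded on $H^k_\beta$. We have $\mathcal K_\tau-1=-\omega\mathcal K_\tau(\tau-\dx^2)$. Thus $\mathcal K_\tau-1$ is $O(\omega)$ from $H^{k+2}_\beta$ to $H^k_\beta$, and tends to $0$ strongly on $H^k_\beta$.

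\begin{lemma}\label{UV}
For small $\omega$, order $z^0$ of \eqref{Su}--\eqref{Sv} has a real even solution such that $U=Q+O(\omega)$ and $V\to s$ in $H^3_{3/4}$. Moreover, in the same space,
\[\frac{U-Q}{a\omega}\longrightarrow U^*:=Q-Q^3+\frac\sigma2Q+\frac{ag_2}2(Q^3-2Q).\]
\end{lemma}

\begin{proof}
We work with even functions. For $U$ bounded in $H^3_{3/4}$, we solve
\[V=\mathcal K_{2\sigma}(U^2+2\omega ag_2U^2V+\omega^2a^2g_3V^3)\]
by contraction in $H^3_{3/4}$. The map $U\mapsto V-U^2\in H^1_{3/4}$ is $O(\omega)$ in $C^1$ norm. So \eqref{Su} is an $O(\omega)$ perturbation, in $C^1$ norm, of $-U''+U-2U^3=0$. Since $L_+:H^3_{3/4}\to H^1_{3/4}$ is invertible on even functions, there is a unique solution near $Q$, and $U-Q=O(\omega)$. Then $V\to s$, and $L_+(U-Q)=\omega aR_0^*+o(\omega)$. The formula for $U^*$ follows from \eqref{table}, $L_+Q=-4Q^3$ and $L_+(Q^3-2Q)=6Q^5$.
\end{proof}

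At order $z^j$, with $j=1$ or $2$, the pairs $\bu=(u_j,\tu_j)$ and $\bv=(v_j,\tv_j)$ solve a linear system
\begin{equation}\label{lin}
\begin{cases}
\cH_0(\mu)\bu=aU(\bv-2U\bu)+\omega B_1(\bu,\bv)+\mathbf h_1,\\
\big(1+\omega\sigma\diag(2-\mu,2+\mu)-\omega\dx^2\big)\bv=2U\bu+\omega B_2(\bu,\bv)+\mathbf h_2,
\end{cases}\qquad\mu=j\lambda.
\end{equation}
The sources $\mathbf h_1,\mathbf h_2$ vanish for $j=1$. The matrix $B_2$ is built from $U^2$, $UV$ and $V^2$, and is bounded in $H^3_{3/4}$. The matrix $B_1$ also involves $(U^2-s)/\omega$ and $(V-U^2)/\omega$, and is bounded in $H^1_{3/4}$.

For real $f_1,f_2$, write $L(f_1+if_2)=L^+f_1+iL^-f_2$.

\begin{lemma}\label{index}
For small $\omega$, $L^+$ has exactly one negative eigenvalue and kernel $\R\phi_\omega'$, while $L^-\ge0$ has kernel $\R N\phi_\omega$. Let $Z^+$ be the even solution of $L^+Z^+=\Sigma N\phi_\omega$, and $Z^-$ the odd solution of $L^-Z^-=\Sigma\phi_\omega'$. After rescaling, and up to positive factors, their first components tend to $L_+^{-1}Q$ and $L_-^{-1}Q'$ in $L^2$, and their second components are bounded in $L^2$.
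\end{lemma}

\begin{proof}
The rescaled operators $L^\pm$ are read off \eqref{lin} with $\mu=0$ and $(\tu_1,\tv_1)=\pm(u_1,v_1)$. Their lower right entries are positive and invertible. Solving the second equation gives $\|v_1-2Uu_1\|\le C\omega\|u_1\|_{H^2}$. The Schur complements are therefore self-adjoint operators equal to $L_\pm+O(\omega)$ as maps from $H^2$ to $L^2$. They converge to $L_\pm$ in the norm resolvent sense, and they have the same Morse index and nullity as $L^\pm$. The simple eigenvalue near $0$ is exactly $0$, because $L^+\phi_\omega'=L^-N\phi_\omega=0$. The equations of $Z^\pm$ correspond to the sources $(U,2\sigma\omega V)$ and $(U',\sigma\omega V')$, and the same elimination gives their limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Lemma \ref{UV} provides $\phi_\omega$. By Lemma \ref{index}, $L$ is injective on functions with $f(-x)=\overline{f(x)}$. On this class it is thus invertible from $H^2_\beta$ to $H^0_\beta$, for $\beta>0$ small. Equation \eqref{prof} preserves the class, so the implicit function theorem gives $\phi_p$. At $p_0$ we have $\partial_\omega\phi_p=-Z^+$ and $\partial_c\phi_p=-iZ^-$.

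In rescaled variables, the product $\langle\Sigma\,\cdot,\cdot\rangle$ gives the two components the weights $1$ and $a\sigma\omega/2$, up to a positive factor. By \eqref{VK} we obtain, at $p_0$,
\begin{equation}\label{slope}
\partial_\omega M(\phi_p)>0,\qquad\partial_cP(\phi_p)>0,\qquad\partial_cM(\phi_p)=\partial_\omega P(\phi_p)=0.
\end{equation}
The stability theorem of \cite{GSS} applies if the kernel of $L$ is generated by the symmetries, its essential spectrum is positive, and the Hessian in $p$ of the action is non-degenerate, with as many positive eigenvalues as $L$ has negative ones. Here this Hessian is $\diag(\partial_\omega M,-\partial_cP)$, so all the conditions hold.
\end{proof}

\subsection{Bifurcation of the resonance}

We follow the resonance $(1-s,-s)$, letting it decay or grow slowly at infinity.

\begin{proposition}\label{branch}
For small $\omega$, order $z^1$ of \eqref{Su}--\eqref{Sv} has a real even solution
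\[\lambda=1-\kappa^2,\qquad u_1=Q^\kappa+f,\qquad\tu_1=\tilde f,\qquad v_1,\tv_1\in H^2_{1/2},\]
with $(\kappa,f,\tilde f)=(0,-s,-s)+O(\omega)$ in $\R\times(H^2_{1/2})^2$. It is the only such solution with $(\kappa,f,\tilde f)$ in a fixed neighborhood of $(0,-s,-s)$. Moreover $(v_1,\tv_1)\to2Q(1-s,-s)$ in $H^2_{1/2}$, and
\[\kappa=\tfrac23aK\omega+o(\omega).\]
\end{proposition}

\begin{proof}
Let $|\kappa|<\frac18$. The second equation of \eqref{lin} determines $\bv\in H^2_{1/2}$. As a function of $(\kappa,f,\tilde f)$ with values in $H^0_{1/2}$, the difference $\bv-2U\bu$ is $O(\omega)$ in $C^1$ norm. Since
\[(-\dx^2+\kappa^2)Q^\kappa=\kappa(\kappa+1)Q^{\kappa+2},\]
the map $(\kappa,f,\tilde f)\mapsto\cH_0(1-\kappa^2)(Q^\kappa+f,\tilde f)$ is smooth with values in $(H^0_{1/2})^2$. It vanishes at $(0,-s,-s)$, and its derivative there is
\[(\dot\kappa,h,\tilde h)\mapsto\cH_0(1)(\dot\kappa\log Q+h,\tilde h).\]
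Between the even subspaces of $H^2_{1/2}$ and $H^0_{1/2}$, the operator $2-\dx^2$ is invertible and $-\dx^2$ has index $-1$. The potentials are compact, so the derivative has index $0$. It is injective by the last assertion of Lemma \ref{cubic}. The inverse function theorem now gives everything except the expansion of $\kappa$.

By \eqref{Su} and \eqref{R}, we have in $H^0_{1/2}$
\[\cH_0(1)(\kappa\log Q+f+s,\tilde f+s)=(U^2-s)(4u_1+2\tu_1,\,4\tu_1+2u_1)+\omega a(R_1,\tilde R_1)+O(\omega^2).\]
Integrate against $(1-s,-s)$. On the left, only the boundary term $2\kappa$ remains. Therefore
\[\frac{2\kappa}{a\omega}\longrightarrow\int_\R\Big(8QU^*(1-3s+3s^2)+(1-s)R_1^*-s\tilde R_1^*\Big).\]
By Lemma \ref{UV} and \eqref{table}, the integrand is
\[(10s-64s^2+132s^3-84s^4)+\sigma(2s-4s^2)+ag_2(-8s+37s^2-66s^3+42s^4).\]
The integrals of $s,s^2,s^3,s^4$ are $2,\frac43,\frac{16}{15},\frac{32}{35}$. The limit is thus $\frac43(-1-\sigma+ag_2)=\frac43K$.
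\end{proof}

If $K>0$, then $\kappa>0$ and this solution is an internal mode $X$. Since $\int u_1^2\to\infty$ while the other components stay bounded in $L^2$, we have
\begin{equation}\label{krein}
\langle JX,X\rangle>0.
\end{equation}

\subsection{Absence of other modes}

The first lemma handles bounded spectral parameters.

\begin{lemma}\label{compact}
Consider a sequence of solutions of \eqref{lin} with $(\bu,\bv)'\in L^2$, along which $\omega\to0$ and $\mu$ converges. Suppose that $\mathbf h_1$ converges in $H^0_{5/8}$, that $\mathbf h_2$ converges in $H^0_{-1/8}$, and that $\bu$ is bounded in $H^0_{-1/8}$. Then, along a subsequence, $(\bu,\bv)$ converges in $H^0_{-1/8}$ and $-\bu''+\diag(1-\mu,1+\mu)\bu$ converges in $H^0_{5/8}$. The limit solves \eqref{lin} with $\omega=0$, and satisfies $\bu'\in L^2$.
\end{lemma}

\begin{proof}
Apply $\mathcal K_{\sigma(2\mp\mu)}$ to the second equation and absorb the term $\omega B_2$. This bounds $\bv$ in $H^0_{-1/8}$. By the first equation, $-\bu''+\diag(1-\mu,1+\mu)\bu$ is bounded in $H^0_{5/8}$. Then \eqref{poho} bounds $\bu'$ in $L^2$, so a subsequence of $\bu$ converges in $H^0_{-1/8}$. The strong convergence of $\mathcal K_\tau$ gives that of $\bv$. The rest follows from the first equation.
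\end{proof}

The second lemma covers, in particular, the threshold of the second harmonic. It is the only place where we use $g_2<\sigma$.

\begin{lemma}\label{high}
There is no sequence of modes with $\omega\to0$ and $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Suppose that there is one. We may take the modes real. Here we rescale $x$ but not the amplitudes, so that the system stays symmetric:
\[-X_j''+d_jX_j=(WX)_j,\qquad d=\big(1-\lambda,\ \omega^{-1}+\sigma(2-\lambda),\ 1+\lambda,\ \omega^{-1}+\sigma(2+\lambda)\big).\]
Let $\beta=\sqrt{2a/\omega}$. The matrix $W$ consists of entries $\beta U$ in positions $12$, $21$, $34$, $43$, plus a symmetric matrix $W^\flat$. The latter satisfies $|W^\flat|+|\dx W^\flat|\le Ce^{-3|x|/4}$ and $W^\flat_{22}\to2ag_2s$.

Put $\varrho=\sech(x/4)$, $\alpha_1=\|\varrho X_1\|+\|\varrho X_3\|$ and $\alpha_2=\|\varrho X_2\|+\|\varrho X_4\|$. Summing \eqref{poho} over $j$ gives $\|X'\|^2=-\frac12\int xW'X\cdot X$. Testing each equation against $\varrho^2X_j$ then yields
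\[\|X'\|^2+\sum_j|d_j|\,\|\varrho X_j\|^2\le C(\alpha_1^2+\alpha_2^2+\beta\alpha_1\alpha_2).\]
Since $|d_1|,d_3\ge\lambda/2$, Young's inequality gives
\begin{equation}\label{hi}
\|X'\|^2+\lambda\alpha_1^2+|d_2|\,\|\varrho X_2\|^2+d_4\|\varrho X_4\|^2\le C\Big(1+\frac1{\omega\lambda}\Big)\alpha_2^2.
\end{equation}
So $\alpha_2\ne0$, and we normalize $\alpha_2=1$. As $d_4\ge\omega^{-1}+\sigma\lambda$, we get $\|\varrho X_4\|^2\le C(\omega+\lambda^{-1})\to0$. Hence $\|\varrho X_2\|\to1$ and $\omega|d_2|\le C(\omega+\lambda^{-1})$. This forces $\sigma\omega\lambda\to1$, so the right side of \eqref{hi} is bounded.

Along a subsequence, $d_2\to d_\infty\in\R$ and $\varrho X_2\to\varrho r$ in $L^2$, with $r\neq0$ and $r'\in L^2$. Moreover $\alpha_1\to0$, and $\beta\varrho X_1$ is bounded in $L^2$. Multiply the first equation by $\beta/\lambda$. Since $\beta/\lambda\to0$ and $\beta^2/\lambda\to2a\sigma$, we find that $\beta X_1\rightharpoonup-2a\sigma Qr$. The second equation then converges to
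\[-r''+d_\infty r+2a(\sigma-g_2)\,s\,r=0.\]
By Lemma \ref{ode}, $r$ is bounded, and $r'$ and $d_\infty r$ decay exponentially. If $d_\infty\ge0$, multiplying by $r$ and integrating gives $r=0$. If $d_\infty<0$, then \eqref{volt} and Gronwall's lemma give $r=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $\lambda=0$ follows from Lemmas \ref{ode} and \ref{index}. Exchanging the two halves of $X$ changes the sign of $\lambda$. Suppose then that, along a sequence $\omega\to0$, there are modes with $\lambda>0$ that are not listed in the theorem. We may take them real, and all even or all odd.

By Lemma \ref{high}, we may assume that $\lambda$ converges. Normalize $\bu=(u_1,\tu_1)$ in $H^0_{-1/8}$. By Lemmas \ref{compact} and \ref{cubic}, $\bu$ has a non-zero limit $(f,\tilde f)$, and $\lambda$ tends to $0$ or to $1$.

\emph{Case $\lambda\to0$.} Here $\bu$ converges in $L^2$ and $\bv$ is bounded in $L^2$. In the original variables, let $X_\pm$ be the sum and the difference of the two halves of $X$. Then $L^\pm X_\pm=\omega\lambda\Sigma X_\mp$. Testing against the kernels gives $\langle\Sigma X_+,N\phi_\omega\rangle=\langle\Sigma X_-,\phi_\omega'\rangle=0$. Testing against $Z^\pm$ then gives $\langle\Sigma X_\mp,Z^\pm\rangle=0$. By Lemma \ref{index}, the limit satisfies
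\[\langle f_-,L_+^{-1}Q\rangle=\langle f_+,L_-^{-1}Q'\rangle=0.\]
Since $f_-\in\R Q$ and $f_+\in\R Q'$ are not both zero, this contradicts \eqref{VK}.

\emph{Case $\lambda\to1$.} The modes are even, and we may assume that $(f,\tilde f)=(1-s,-s)$. Then $\tu_1\to-s$ in $H^2_{1/2}$. In formula \eqref{volt} for $u_1$, the source tends to $s''$, so the integral tends to $s$ in $H^2_{1/2}(0,\infty)$. If $\lambda>1$ along a subsequence, then $C_{u_1}=0$ and $u_1\to-s$, which is false. So $\lambda=1-\kappa^2$ with $\kappa\ge0$, and $C_{u_1}\to1$.

Now $e^{-\kappa x}-2^{-\kappa}Q^\kappa\to0$ in $H^2_{1/2}(0,\infty)$. After dividing the mode by $2^{-\kappa}C_{u_1}$, we therefore have $(\kappa,u_1-Q^\kappa,\tu_1)\to(0,-s,-s)$ in $\R\times(H^2_{1/2})^2$. Hence the mode is the solution of Proposition \ref{branch}. If $K<0$, this contradicts $\kappa\ge0$. If $K>0$, the mode is listed in the theorem.
\end{proof}

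\section{Decomposition of the solution}

We return to the original variables and fix $\omega_0$ small. From now on constants may depend on $\omega_0$, except in Lemma \ref{FGR}, and $\cH$ stands for $\cH_{p_0}$. If $K<0$, set $b=0$ below and omit everything that concerns the internal mode.

If $K>0$, let $\Lambda_0=\omega_0(1-\kappa^2)$. The operator $\cH-\Lambda_0J$ is self-adjoint and Fredholm, with kernel $\C X$. By \eqref{krein}, $JX$ is not in its range. The implicit function theorem gives smooth families $\Lambda_p$ and $X_p=(X_p^+,X_p^-)$, exponentially decaying, with $\cH_pX_p=\Lambda_pJX_p$. The number $\Lambda_p$ is real, because $\cH_p$ is symmetric and $\langle JX_p,X_p\rangle\neq0$. For $b\in\C$, set
\[\eta_p[b]=bX_p^++\bar b\,\overline{X_p^-}.\]

Let $\cT_p$ be the real span of $iN\phi_p$, $\phi_p'$, $\partial_\omega\phi_p$, $\partial_c\phi_p$, $\eta_p[1]$ and $\eta_p[i]$. It is invariant under $\mathcal A_p=-i\Sigma^{-1}L_p$. Indeed, the first two vectors are in the kernel, and
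\[\mathcal A_p\partial_\omega\phi_p=iN\phi_p,\qquad\mathcal A_p\partial_c\phi_p=-\phi_p',\qquad\mathcal A_p\eta_p[b]=\eta_p[-i\Lambda_pb].\]
The operator $\mathcal A_p$ is antisymmetric for the form $\Omega(f,h)=\langle i\Sigma f,h\rangle$. This form is non-degenerate on the span of the first four vectors by \eqref{slope}, and on the span of the last two by \eqref{krein}. These two spaces correspond to different eigenvalues, so they are $\Omega$-orthogonal. Thus $\Omega$ is non-degenerate on $\cT_p$.

Fix $\nu>0$ so small that, with $\rho=\sech(\nu x)$, the functions $\phi_p$, $X_p$ and their derivatives of order at most three in $(x,p)$ are $O(\rho^4)$.

\begin{lemma}\label{modul}
Given $\epsilon>0$ small, if $\delta$ is small enough, there are $C^1$ functions $\gamma,y,p,b$ on $[0,\infty)$ such that
\[\psi(t,x)=e^{i\gamma N}\big(\phi_p+\eta_p[b]+w\big)(t,x-y),\qquad\Omega(w,\cT_p)=0,\qquad|p-p_0|+|b|+\|w\|_{H^1}\le\epsilon.\]
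With $m_1=\dot\gamma-\omega$ and $m_2=\dot y-c$, we have
\begin{equation}\label{m}
m:=|m_1|+|m_2|+|\dot p|+|\dot b+i\Lambda_pb|\le C(|b|^2+\|\rho w\|^2)
\end{equation}
and
\begin{equation}\label{w1}
i\Sigma\dot w=L_pw+m_1\Sigma Nw+im_2\Sigma\dx w-\nabla F(w)-q[b]+i\Sigma\ell+\mathcal E.
\end{equation}
Here $q[b]=\frac12F'''(\phi_{p_0})(\eta_{p_0}[b],\eta_{p_0}[b])$, the function $\ell(t)\in\cT_{p_0}$ has norm comparable to $m$, and
\[|\mathcal E|\le C\epsilon\rho^4(|w|+|b|^2+m).\]
\end{lemma}

\begin{proof}
The decomposition follows from orbital stability, the non-degeneracy of $\Omega$ and the implicit function theorem. Write $\eta=\eta_p[b]$. Substitution in \eqref{SHG} gives
\[i\Sigma\dot w=L_pw+m_1\Sigma Nw+im_2\Sigma\dx w-\hat q+i\Sigma\hat\ell,\]
where
\begin{align*}
\hat q&=\nabla F(\phi_p+\eta+w)-\nabla F(\phi_p)-F''(\phi_p)(\eta+w),\\
\hat\ell&=-(\dot p\cdot\partial_p+im_1N-m_2\dx)(\phi_p+\eta)-\eta_p[\dot b+i\Lambda_pb].
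\end{align*}
Define $\ell$ from $\hat\ell$ by replacing $\phi_p+\eta$ with $\phi_p$ and evaluating the profiles at $p_0$. Then $\hat\ell-\ell=O(\epsilon m\rho^4)$. As $F$ is a polynomial with terms of degree three and four, $\hat q-\nabla F(w)-q[b]=O(\epsilon\rho^4(|w|+|b|^2))$. This proves \eqref{w1}.

Now differentiate the orthogonality relations. The term $L_pw$ does not contribute, by the invariance of $\cT_p$. We get $m\le C(|b|^2+\|\rho w\|^2+\epsilon m)$, which is \eqref{m}.
\end{proof}

Let $k=\diag(k_1,k_2)=c\Sigma/2$. Equation \eqref{w1} can also be written as
\begin{equation}\label{w2}
i\Sigma\dot w=-(\dx-ik)^2w+\Theta(t)w+im_2\Sigma\dx w-\nabla F(w)+h,\qquad|h|\le C\rho^4\big(|w|+|b|^2+\|\rho w\|^2\big),
\end{equation}
where $\Theta(t)$ is a real diagonal matrix that does not depend on $x$.

\section{Virial estimate at large scale}

Let $A\ge2$ be a large constant, to be fixed in section 8. Constants $C$ are independent of $A$ and $\epsilon$, while constants $C_A$ may depend on $A$. We always take $\epsilon$ small in terms of $A$. Define $\zeta=\rho^{1/A}$ and
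\[n_0=\|\rho w\|,\qquad n_1=\|(\dx-ik)(\zeta w)\|,\qquad n=n_0+n_1+|b|^2.\]
By \eqref{m}, $m\le Cn$.

\begin{lemma}\label{weights}
We have $\|\zeta w\|^2\le C_A\epsilon n$, $\int\zeta^2|w|^3\le C_A\epsilon n^2$, and
\[\|\rho\,\dx w\|+\|\dx w\|_{L^2(|x|\le2A)}+A^{-1}\|w\|_{L^2(|x|\le2A)}+A\|\rho w\|_{L^2(|x|\ge A)}\le C(n_0+n_1).\]
\end{lemma}

\begin{proof}
Let $f=\zeta|w|$. Since $k$ is real and diagonal, $\|f'\|\le n_1$. Hence $f(x)\le C(n_0+(1+|x|)^{1/2}n_1)$. We also have $|\zeta'/\zeta|+|k|\le C/A$, so that
\[\zeta|\dx w|\le|(\dx-ik)(\zeta w)|+Cf/A.\]
As $\rho/\zeta\le\rho^{1/2}$, and $\zeta\ge1/C$ on $|x|\le2A$, the last inequality of the lemma follows. The first one follows from $\|\zeta w\|^2\le\|w\|\,\|\zeta f\|$.

For the cubic term we argue as in \cite{KMM2}. We have $(\zeta^{-1}\tanh\nu x)'\ge\nu A^{-1}\zeta^{-1}$. Integrating by parts,
\[\frac\nu A\int\zeta^{-1}f^3\le3\int\zeta^{-1}f^2|f'|\le3\|w\|_{L^\infty}^{1/2}\Big(\int\zeta^{-1}f^3\Big)^{1/2}n_1.\]
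Since $\zeta^{-1}f^3=\zeta^2|w|^3$, the proof is complete.
\end{proof}

\begin{proposition}\label{vir}
For all $t>0$, $\displaystyle\int_0^tn_1^2\le C_A\epsilon^2+C\int_0^t(n_0^2+|b|^4)$.
\end{proposition}

\begin{proof}
Let $\Phi(x)=\int_0^x\zeta^2$, $\Phi_\infty=\Phi(+\infty)$ and $\Psi=\Phi-\Phi_\infty\tanh\nu x$. Then $|\Phi|\le|x|$ and $|\Psi|\le C_A\zeta^2$. With $(\sigma_1,\sigma_2)=(1,\sigma)$, set
\[\mathbf I=\sum_{j=1}^2\sigma_j\int_\R\Big(\Phi\im(\bar w_j\dx w_j)-k_j\Psi|w_j|^2\Big),\qquad|\mathbf I|\le C_A\epsilon^2.\]
The second term replaces the missing Galilean transformation. Its density $\sum\sigma_jk_j|w_j|^2$ is not conserved by the nonlinearity when $\sigma\ne2$, and this is why $\Psi$ is chosen to decay. We compute the contribution of each term of \eqref{w2} to $\dot{\mathbf I}$. The computation is justified in $H^1$ by the usual regularization.

\emph{Linear terms.} Let $\iota_j=\im(\bar w_j(\dx-ik_j)w_j)$. For the first two terms of \eqref{w2}, with $k$ frozen, the local conservation laws are
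\[\sigma_j\partial_t|w_j|^2+2\dx\iota_j=0,\qquad\sigma_j\partial_t\iota_j+\dx\big(2|(\dx-ik_j)w_j|^2-\tfrac12\dx^2|w_j|^2\big)=0.\]
The integrand of $\mathbf I$ is $\Phi\iota_j+k_j(\Phi-\Psi)|w_j|^2$. So these terms contribute
\[2n_1^2+\int(\log\zeta)''\zeta^2|w|^2+2\nu\Phi_\infty\sum_jk_j\int\rho^2\iota_j\ \ge\ 2n_1^2-Cn_0^2-C_A\epsilon n^2.\]
We have used $(\log\zeta)''=-\nu^2\rho^2/A$ and $|k|\le C\epsilon$.

\emph{Modulation terms.} The transport term and the variation of $k$ contribute
\[-m_2\sum_j\sigma_j\int\big(\zeta^2\iota_j+k_j\nu\Phi_\infty\rho^2|w_j|^2\big)-\sum_j\sigma_j\dot k_j\int\Psi|w_j|^2.\]
We have $|\int\zeta^2\iota_j|\le\epsilon n_1$. By Lemma \ref{weights} and $m\le Cn$, the whole expression is $O(C_A\epsilon n^2)$.

\emph{Other terms.} A term $f$ on the right of \eqref{w2} contributes
\[\langle f,2\Phi\dx w+\zeta^2w\rangle+O\Big(C_A\epsilon\int\zeta^2|f||w|\Big).\]
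For $f=-\nabla F(w)$, the scalar product equals $\int\zeta^2(2F(w)-\re(\nabla F(w)\cdot\bar w))$. By Lemma \ref{weights}, the contribution is $O(C_A\epsilon n^2)$. For $f=h$, it is at most $C(n_0+|b|^2)(n_0+n_1)$ in absolute value.

Altogether $\dot{\mathbf I}\ge n_1^2-C(n_0^2+|b|^4)$, and we integrate in time.
\end{proof}

\section{Proof of the Fermi golden rule}

Suppose that $K>0$. Define $G_2,G_0,G_{-2}=O(\rho^4)$ by
\[\big(q[b],\overline{q[b]}\big)=b^2G_2+|b|^2G_0+\bar b^2G_{-2}.\]
We first show that the source $G_2$ must radiate.

\begin{lemma}\label{FGR}
For $\omega_0$ small enough, the equation $(\cH-2\Lambda_0J)X=G_2$ has no solution with $X'\in L^2$.
\end{lemma}

\begin{proof}
Suppose that solutions exist along a sequence $\omega=\omega_0\to0$. After rescaling, the equation is order $z^2$ of \eqref{Su}--\eqref{Sv}, the lower orders being given by Lemma \ref{UV} and Proposition \ref{branch}. We thus have solutions of \eqref{Su}--\eqref{Sv} modulo $z^3$.

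\emph{Step 1: convergence.} The pairs $\bu=(u_2,\tu_2)$ and $\bv=(v_2,\tv_2)$ solve \eqref{lin} with $\mu\to2$. The sources are quadratic in the coefficients of order one, which are bounded and converge locally uniformly. Each term of $\mathbf h_1$ contains $U$, $V$, or a factor $v_1$ or $\tv_1$. The last two converge in $H^0_{5/8}$, by the second equation of \eqref{lin}. So the sources converge as required in Lemma \ref{compact}.

If $\bu$ were unbounded in $H^0_{-1/8}$, dividing by its norm would give a non-zero solution of $\cH_0(2)\bu=0$ with $\bu'\in L^2$. Lemma \ref{cubic} excludes this. It also shows that the limit system has only one solution with $\bu'\in L^2$, which must be the one given by \eqref{star}. Hence $(\bu,\bv)$ converges to that solution in $H^0_{-1/8}$. By Lemma \ref{ode}, with $d\to-1$ and $d\to3$, $\bu$ also converges in $H^2_{1/2}$.

\emph{Step 2: a test function.} The linearization of the cubic equation at \eqref{star} is
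\[\mathcal L(f,\tilde f)=\big(-f''+(1-D-4u_*\tu_*)f-2u_*^2\tilde f,\ -\tilde f''+(1+D-4u_*\tu_*)\tilde f-2\tu_*^2f\big).\]
It is formally symmetric for the pairing
\[[(f,\tilde f),(h,\tilde h)]=\text{coefficient of $z^0$ in }\int_\R(f\tilde h+\tilde fh).\]
We obtain an element of its kernel from squared eigenfunctions of the Lax pair, as in \cite{Ka}. The functions
\[\theta_1=\frac{Q+z(1+iT)}{1+zQ},\qquad\theta_2=\frac{T-i-2izQ}{1+zQ}\]
satisfy, by direct substitution,
\begin{align*}
\theta_1'&=-i\theta_1-u_*\theta_2,&D\theta_1&=(2-u_*\tu_*)\theta_1+(u_*'-iu_*)\theta_2,\\
\theta_2'&=\tu_*\theta_1,&D\theta_2&=u_*\tu_*\theta_2+(\tu_*'+i\tu_*)\theta_1.
\end{align*}
Put $\xi_j=z^{-1}e^{ix/2}\theta_j$. The left column gives
\begin{align*}
(\xi_1^2)''&=-(1+2u_*\tu_*)\xi_1^2-2(u_*'-iu_*)\xi_1\xi_2+2u_*^2\xi_2^2,\\
(\xi_2^2)''&=-(1+2u_*\tu_*)\xi_2^2+2(\tu_*'+i\tu_*)\xi_1\xi_2+2\tu_*^2\xi_1^2.
\end{align*}
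With the right column, this shows that $\Xi=(-\xi_1^2,\xi_2^2)$ satisfies $\mathcal L\Xi=0$. Modulo $z^3$,
\begin{equation}\label{theta}
\begin{aligned}
-\theta_1^2&=-s-2zQ(1-s+iT)+z^2\big(3s-3s^2-2iT(1-2s)\big),\\
\theta_2^2&=-s-2iT-2zQ(2-s)+z^2s(4-3s+2iT).
\end{aligned}
\end{equation}
All these coefficients are bounded, and those of order one decay exponentially.

\emph{Step 3: a solvability condition.} Let $e=(u-u_*,\tu-\tu_*)=e_0+ze_1+z^2e_2$. Modulo $z^3$,
\[\mathcal Le=\omega a(R,\tilde R)+\kappa^2(-Du,D\tu)+\mathcal Q,\]
where $\mathcal Q$ collects the terms of $2(u^2\tu,\tu^2u)$ that are at least quadratic in $e$. Pair this identity with $\Xi$. Only the orders $0$, $1$, $2$ are involved.

The left side gives $0$. There are no boundary terms, because $e_0$ and $e_2$ decay, while $e_1$ is bounded and is paired with a decaying function. For the same reasons the term in $\kappa^2$ gives $O(\omega^2)$.

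Next, $|e_0|\le C\omega e^{-3|x|/4}$ and $|e_1|\le C\omega(1+|x|)$. All the $e_j$ are uniformly bounded and tend to $0$ pointwise. So the terms of $\mathcal Q$ that contain $e_0$ give $o(\omega)$. The other terms are $O(Q|e_1|^2)$ and give $O(\omega^2)$.

Dividing by $a\omega$, we conclude that $[(R,\tilde R),\Xi]\to0$. We can pass to the limit in \eqref{R}, by Lemma \ref{UV}, Proposition \ref{branch} and Step 1. Indeed, every monomial has a decaying factor. The functions $v_2$ and $\tv_2$ are always multiplied by $U$, and their derivatives are removed by integration by parts. Therefore
\begin{equation}\label{zero}
[(R^*,\tilde R^*),\Xi]=0.
\end{equation}

\emph{Step 4: computation.} By \eqref{table} and \eqref{theta}, each of the three parts of $R^*$ contributes an integral $\int Qe^{ix}(\alpha+iT\beta)$ to \eqref{zero}, with
\[\begin{array}{c|cc}
&\alpha&\beta\\\hline
{\rm I}&-16s+240s^2-552s^3+336s^4&20s-104s^2+84s^3\\
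{\rm II}&12s-64s^2+60s^3&4s-20s^2\\
{\rm III}&-20s^2+72s^3-56s^4&-6s+24s^2-14s^3
\end{array}\]
Let $\mathfrak m_j=\int Q^je^{ix}$, so that $\mathfrak m_1=\pi/\cosh(\pi/2)$. Integration by parts gives
\[\int iTQ^je^{ix}=-\frac{\mathfrak m_j}j,\qquad\mathfrak m_{j+2}=\frac{j^2+1}{j(j+1)}\mathfrak m_j.\]
Thus $(\mathfrak m_3,\mathfrak m_5,\mathfrak m_7,\mathfrak m_9)=(1,\frac56,\frac{13}{18},\frac{325}{504})\,\mathfrak m_1$. The three integrals equal $4\mathfrak m_1$, $4\mathfrak m_1$ and $-\frac43\mathfrak m_1$. Hence
\[[(R^*,\tilde R^*),\Xi]=4\mathfrak m_1(1+\sigma-ag_2)=-\frac{4\pi K}{\cosh(\pi/2)}\neq0,\]
which contradicts \eqref{zero}.
\end{proof}

The next lemma turns non-existence statements into estimates. It holds for either sign of $K$. We write $H^2_c$ for the compactly supported functions in $H^2(\R;\C^4)$.

\begin{lemma}\label{limit}
Let $\tau_j\in\R$ and $X_j\in H^2_c$, with $\|\rho X_j\|$ bounded. Suppose that $(\cH-\tau_jJ)X_j\to G$ in $L^1$, where $G=O(\rho^4)$. If $|\tau_j|\to\infty$, then $\|\rho X_j\|\to0$. If $\tau_j\to\tau$, then $\|\rho(X_j-X)\|\to0$ along a subsequence, where $(\cH-\tau J)X=G$ and $X'\in L^2$.
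\end{lemma}

\begin{proof}
Move the potential to the right side. Each component $f$ of $X_j$ solves $-f''+\varkappa^2f=h$, where $\varkappa^2\in\R$, $\re\varkappa\ge0$, and $h$ is bounded in $L^1$. Since $f$ has compact support,
\begin{equation}\label{sides}
(f'+\varkappa f)(x)=\int_x^\infty e^{-\varkappa(x'-x)}h(x')\,dx',\qquad(f'-\varkappa f)(x)=-\int_{-\infty}^xe^{-\varkappa(x-x')}h(x')\,dx'.
\end{equation}
When $\varkappa^2<0$, these formulas hold for both choices of $\varkappa$. They give $\|f'\|_{L^\infty}+|\varkappa|\,\|f\|_{L^\infty}\le\|h\|_{L^1}$. If $|\tau_j|\to\infty$, then $|\varkappa|\to\infty$ for all four components, and the first claim follows.

If $\tau_j\to\tau$, a subsequence converges locally uniformly, and is dominated by $C(1+|x|)$. Then $h$ converges in $L^1$ to an exponentially decaying function, and \eqref{sides} passes to the limit. If the limit $\varkappa$ is positive, both right sides decay exponentially. Otherwise we use the first formula at $+\infty$ and the second at $-\infty$, each with $\pm\varkappa$. In all cases $f'$ decays exponentially.
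\end{proof}

\begin{lemma}\label{Y}
If $K>0$, there is a bounded solution $Y$ of $\cH Y=2\Lambda_0JY$ with $\int G_2\cdot\bar Y=1$.
\end{lemma}

\begin{proof}
Suppose that $(\cH-2\Lambda_0J)X_j\to G_2$ in $L^1$, with $X_j\in H^2_c$. If $\|\rho X_j\|$ is bounded, Lemma \ref{limit} contradicts Lemma \ref{FGR}. Otherwise we divide by this norm and obtain a mode with $\lambda=2(1-\kappa^2)$, which contradicts Theorem \ref{T1}. So $G_2$ is not in the $L^1$ closure of $(\cH-2\Lambda_0J)H^2_c$, and the Hahn--Banach theorem gives $Y$.
\end{proof}

\section{Damping of the internal mode}

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\[\bw=\chi(x/A)\,(w,\bar w),\qquad\|f\|_*=A^{1/2}\big\|(1+x^2/A^2)^{1/2}f\big\|.\]
This is a Hilbert norm, and $\|f\|_{L^1}\le\sqrt\pi\,\|f\|_*$. Let $\mathbf e_i=(e_i,\bar e_i)$, where $(e_i)$ is a basis of $\cT_{p_0}$, and let $\mathbf T$ be the complex span of the $\mathbf e_i$. The space $\mathbf T$ is invariant under $J^{-1}\cH$, whose eigenvalues there are $0$ and $\pm\Lambda_0$.

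\begin{lemma}\label{loc}
We have $|\int J\bw\cdot\bar{\mathbf e}_i|\le CA^{-1/2}n$, and
\begin{equation}\label{bw}
iJ\dot\bw=\cH\bw-b^2G_2-|b|^2G_0-\bar b^2G_{-2}+iJ(\ell,\bar\ell)+\mathbf f,\qquad\|\mathbf f\|_*\le CA^{-1/2}n.
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int J(w,\bar w)\cdot\bar{\mathbf e}_i$ is a constant multiple of $\Omega(w,e_i)$, which is $O(\epsilon n_0)$. The cutoff changes it by $O(e^{-\nu A}n_0)$. This is the first claim.

Multiply \eqref{w1} by $\chi(x/A)$. The commutator with $\dx^2$ is $2A^{-1}\chi'(x/A)\dx w+A^{-2}\chi''(x/A)w$. By Lemma \ref{weights}, its norm $\|\cdot\|_*$ is at most $CA^{-1/2}n$. Removing the cutoff from $q[b]$ and $\ell$ costs $CA^{1/2}e^{-\nu A}n$. The remaining terms come from $L_p-L_{p_0}$, $m_1$, $m_2$, $\nabla F(w)$ and $\mathcal E$. They are supported in $|x|\le2A$ and bounded by $C\epsilon(|w|+|\dx w|+\rho^4n)$. Their norm is thus at most $C_A\epsilon n$.
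\end{proof}

\begin{proposition}\label{damp}
For all $t>0$, $\displaystyle\int_0^t|b|^4\le C_A\epsilon^2+CA^{-1/2}\int_0^tn^2$.
\end{proposition}

\begin{proof}
We may assume that $K>0$. Let $r=\int J\bw\cdot\bar Y$ and $\Gamma_j=\int G_j\cdot\bar Y$. Then $|r|\le C_A\min(\epsilon,n)$. Since $J\mathbf T=(\cH-2\Lambda_0J)\mathbf T$, the function $Y$ annihilates $J\mathbf T$. So \eqref{bw} gives
\[i\dot r=2\Lambda_0r-b^2-\Gamma_0|b|^2-\Gamma_{-2}\bar b^2+O(A^{-1/2}n).\]
Consider
\[\mathbf J=i\bar b^2r+\frac{\Gamma_0}{2i\Lambda_0}b\bar b^3+\frac{\Gamma_{-2}}{4i\Lambda_0}\bar b^4,\qquad|\mathbf J|\le C_A\epsilon^2.\]
We have $\dot b=-i\Lambda_pb+O(n)$ and $\Lambda_p-\Lambda_0=O(\epsilon)$. Hence the oscillating terms cancel in $\dot{\mathbf J}$, and
\[\big|\dot{\mathbf J}+|b|^4\big|\le CA^{-1/2}n^2+C_A\epsilon n^2.\]
The result follows by integration.
\end{proof}

\section{Estimate near the solitary wave}

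Since $\bw$ has compact support, an a priori inequality is enough for the smoothing estimate. No limiting absorption principle is needed.

\begin{lemma}\label{apriori}
For all $\tau\in\R$ and $X\in H^2_c$,
\[\|\rho X\|\le C\|(\cH-\tau J)X\|_{L^1}+C\sum_i\Big|\int JX\cdot\bar{\mathbf e}_i\Big|.\]
\end{lemma}

\begin{proof}
Otherwise there are $\tau_j$ and $X_j$ with $\|\rho X_j\|=1$ for which the right side tends to $0$. By Lemma \ref{limit}, $\tau_j$ is bounded, and we obtain a mode $X$ with $\int JX\cdot\bar{\mathbf e}_i=0$ for all $i$. By Theorem \ref{T1}, $X\in\mathbf T$. The matrix $(\int J\mathbf e_j\cdot\bar{\mathbf e}_i)$ is a non-zero multiple of $(\Omega(e_j,e_i))$, so it is invertible. Hence $X=0$, a contradiction.
\end{proof}

\begin{proposition}\label{smooth}
For all $t>0$, $\displaystyle\int_0^tn_0^2\le C_A\epsilon^2+C\int_0^t|b|^4+CA^{-1}\int_0^tn^2$.
\end{proposition}

\begin{proof}
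We may assume that $t>2$. Let $\vartheta$ be a $1$-Lipschitz function of time, with values in $[0,1]$, supported in $[0,t]$ and equal to $1$ on $[1,t-1]$. For a function $f$ of time, write $\mathcal Ff(\tau)=\int e^{i\tau t'}f(t')\,dt'$. By \eqref{bw}, $X_\tau=\mathcal F(\vartheta\bw)(\tau)$ satisfies
\[(\cH-\tau J)X_\tau=\mathcal F\Big(\vartheta\big(b^2G_2+|b|^2G_0+\bar b^2G_{-2}-iJ(\ell,\bar\ell)\big)\Big)-\mathcal F\big(\vartheta\mathbf f+i\dot\vartheta J\bw\big).\]
In particular $X_\tau\in H^2_c$, and Lemma \ref{apriori} applies. Bound the $L^1$ norm of the first term by $C\|(1+|x|)\,\cdot\|$, and that of the second by $C\|\cdot\|_*$. Both are Hilbert norms, so we can square, integrate in $\tau$ and use Plancherel's theorem. With Lemma \ref{loc}, we find
\[\int\vartheta^2\|\rho\bw\|^2\le C\int_0^t\big(|b|^4+m^2+A^{-1}n^2\big)+C_A\epsilon^2.\]
By \eqref{m}, $m\le C(|b|^2+\epsilon n)$. By Lemma \ref{weights}, $n_0\le\|\rho\bw\|+CA^{-1}n$. The two time intervals where $\vartheta\ne1$ contribute $O(\epsilon^2)$.
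\end{proof}

\section{Conclusion and convergence of the parameters}

We now prove Theorem \ref{T2}. Applying Propositions \ref{vir}, \ref{smooth} and \ref{damp} in this order gives
\[\int_0^tn^2\le C_A\epsilon^2+CA^{-1/2}\int_0^tn^2.\]
Fix $A$ so that $CA^{-1/2}\le\frac12$, then $\epsilon$ small in terms of $A$, and then $\delta$. Letting $t\to\infty$, we obtain
\begin{equation}\label{int}
\int_0^\infty\big(\|\rho w\|^2+\|\rho\,\dx w\|^2+|b|^4\big)\le C\int_0^\infty n^2\le C_A\epsilon^2.
\end{equation}
The derivative $\dot b$ is bounded, and $\dot w$ is bounded in $H^{-1}$. So the integrable function $\|\rho w\|^2+|b|^4$ is Lipschitz in time, and it tends to $0$. As $w$ is bounded in $H^1$, it tends to $0$ uniformly on compact sets.

It remains to show that $p$ converges. Because $F$ is invariant under $e^{i\gamma N}$, only the term $h$ of \eqref{w2} changes the mass and the momentum of $w$:
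\[\frac d{dt}M(w)=\langle iNw,h\rangle,\qquad\frac d{dt}P(w)=\langle\dx w,h\rangle.\]
Both right sides are $O(n^2)$. By \eqref{int}, $M(w)$ and $P(w)$ converge. On the other hand,
\[|M(\psi)-M(\phi_p)-M(w)|+|P(\psi)-P(\phi_p)-P(w)|\le C(\|\rho w\|+|b|)\longrightarrow0.\]
Since $M(\psi)$ and $P(\psi)$ are constant, $(M(\phi_p),P(\phi_p))$ converges. By \eqref{slope}, the map $p\mapsto(M(\phi_p),P(\phi_p))$ is a diffeomorphism near $p_0$. Hence $p$ has a limit $p_+=(\omega_+,c_+)$, with $|p_+-p_0|\le\epsilon$.

Finally, $m\to0$ by \eqref{m}, so that $\dot\gamma\to\omega_+$ and $\dot y\to c_+$. The convergence to $\phi_{p_+}$ follows from the decomposition of Lemma \ref{modul}. \qed

\end{document}
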